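\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\lc{{\operatorname{lc}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On the formality of factored arrangements and of restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arrangement of hyperplanes is formal if the linear relations among its defining forms are spanned by those with at most three terms. M\"oller, M\"ucksch and R\"ohrle state two main theorems on this notion, both over an arbitrary field: factored arrangements are combinatorially formal, and restrictions of formal arrangements are formal.

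We show that the first is false as stated. There are counterexamples in every positive characteristic, one of them with $15$ planes. We give a short proof of it over ordered fields, and hence for complexified real arrangements. The general complex case is left open, and we relate it to the complex Motzkin--Rabin problem. We prove the second theorem at full strength, directly from the definition.
\end{abstract}

\maketitle

\section{Introduction}

Falk and Randell \cite{FR} introduced formality as a necessary condition for the complement of a complex arrangement to be aspherical. An arrangement is \emph{formal} if every linear relation among its defining forms is a sum of relations with at most three terms (see \S\ref{ssect:formality}). By an example of Yuzvinsky \cite[Ex.~2.2]{Y}, the intersection lattice does not always decide whether this holds. One calls $\CA$ \emph{combinatorially formal} if all arrangements with the same lattice as $\CA$ are formal.

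M\"oller, M\"ucksch and R\"ohrle \cite[Thms.~1.1, 1.2]{MMR} state the following for arrangements over an arbitrary field $\BBK$. Factored arrangements are defined in \S\ref{ssect:factored}.
\begin{itemize}
\item[(A)] Every factored arrangement is combinatorially formal.
\item[(B)] Every restriction of a formal arrangement is formal.
\end{itemize}
Our purpose is to give simple proofs of these assertions as far as possible. For (A) there can be no proof at full strength, because it is false.

\begin{theorem}
\label{thm:counter}
Let $q$ be a prime power and let $\BBK$ be a field containing $\BBF_{q^6}$. Then there is a factored arrangement of $2(q^2+q+1)+1$ planes in $\BBK^3$ which is not formal.
\end{theorem}

The example consists of two disjoint Baer subplanes and one generic point, read dually. Disjoint Baer subplanes are classical, see \cite[Ch.~4]{H}. In Remark \ref{rem:gap} we locate the step at which the argument of \cite{MMR} fails. Over an ordered field, (A) does hold, and so does the stronger statement \cite[Cor.~3.2]{MMR} on line closures (see \S\ref{ssect:lc}).

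\begin{theorem}
\label{thm:ordered}
Let $\CA$ be a factored arrangement over an ordered field. Then $\CA$ is the line closure of an independent subset. Hence every arrangement, over any field, whose lattice is isomorphic to that of $\CA$ is formal.
\end{theorem}

In particular, (A) holds for real and for complexified real arrangements. The route through Falk's criterion (Proposition \ref{prop:falk}) and the exchange step in Remark \ref{rem:exchange} come from \cite{MMR}. We replace the recursively defined sequences and the reverse induction used there by the choice of one minimal chamber. This idea is Motzkin's. He used it in rank $3$ to prove the Motzkin--Rabin theorem, which says that finitely many red and blue lines in the real projective plane, not all concurrent, have a monochromatic intersection point; see \cite{BM} and \cite[\S 1.2]{PS}. Our Lemma \ref{lem:descent} is closely related to Shannon's extension of that theorem to several colors \cite{S}, as quoted in \cite[\S 1]{DT}. We assume neither result.

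Assertion (B) is correct over every field.

\begin{theorem}[{\cite[Thm.~1.2]{MMR}}]
\label{thm:restriction}
If $\CA$ is formal and $Z\in L(\CA)$, then $\CA^Z$ is formal.
\end{theorem}

The only earlier proof known to us, \cite[\S 4]{MMR}, compares the relation spaces of $\CA$ and $\CA^Z$ in three propositions, using commutative diagrams and the snake lemma. We work with the solutions of the relations instead. Then it suffices to note that restriction does not increase the number of terms in a relation.

We do not decide (A) for arbitrary complex arrangements. We show in Proposition \ref{prop:MR} that formality of all complex factored arrangements would follow from the Motzkin--Rabin theorem over $\BBC$, and would in turn imply a special case of it. Whether that theorem holds over $\BBC$ is posed as an open problem in \cite[\S 1.2]{PS}, and we know of no solution.

Section \ref{sect:prelims} fixes notation. Theorems \ref{thm:counter}, \ref{thm:ordered} and \ref{thm:restriction} are proved in \S\ref{sect:counter}, \S\ref{sect:ordered} and \S\ref{sect:restriction}, independently of one another. Section \ref{sect:complements} gives the example with $15$ planes in coordinates and discusses the remaining fields. Our terminology follows \cite{OT}, and references to \cite{MMR} are to its arXiv version.

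\section{Recollections and Preliminaries}
\label{sect:prelims}

\subsection{Hyperplane arrangements}
An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in a finite-dimensional $\BBK$-vector space $V$. For $H\in\CA$ we choose $\alpha_H\in V^*$ with kernel $H$. The lattice $L(\CA)$ consists of all intersections of subsets of $\CA$, and $L_2(\CA)$ is the set of those of codimension $2$. The \emph{rank} $r(\CA)$ is the dimension of the span of the $\alpha_H$. For $X\in L(\CA)$ put
\[
\CA_X=\{H\in\CA\mid X\subseteq H\},\qquad
\CA^X=\{H\cap X\mid H\in\CA\setminus\CA_X\}.
\]
The arrangement $\CA^X$ in $X$ is the \emph{restriction} of $\CA$ to $X$. A subset $B\subseteq\CA$ is \emph{independent} if its forms are linearly independent. In that case the values $\alpha_H(v)$ for $H\in B$ can be prescribed freely by a choice of $v\in V$.

\subsection{Formality}
\label{ssect:formality}
A \emph{relation} is a family $(a_H)\in\BBK^{\CA}$ with $\sum a_H\alpha_H=0$. We call it \emph{short} if at most three of the $a_H$ are nonzero. Let $F(\CA)$ be the space of relations and $F_2(\CA)$ the span of the short ones. Then $\CA$ is \emph{formal} if $F_2(\CA)=F(\CA)$.

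Call $(c_H)\in\BBK^{\CA}$ \emph{consistent} if $\sum a_Hc_H=0$ for every short relation $(a_H)$. The consistent families form the annihilator of $F_2(\CA)$. The annihilator of $F(\CA)$ consists of the families $(\alpha_H(v))$ with $v\in V$. Therefore
\begin{equation}
\label{eq:formal}
\CA\text{ is formal}\iff\text{every consistent family equals }(\alpha_H(v))\text{ for some }v\in V.
\end{equation}
This form of the definition is standard, cf.~\cite[\S 3]{F} and \cite[\S 3.2]{DDP}.

\subsection{Line closure and combinatorial formality}
\label{ssect:lc}
A subset of $\CA$ is \emph{line-closed} if it contains $\CA_{H\cap H'}$ whenever it contains $H$ and $H'$. For instance, each $\CA_X$ is line-closed. The \emph{line closure} $\lc(B)$ is the smallest line-closed set containing $B$. Note that $\lc(B)=\lc(B')$ implies $\lc(B\cup\{H\})=\lc(B'\cup\{H\})$. We include a proof of the following criterion.

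\begin{proposition}[{Falk \cite[Cor.~3.8]{F}}]
\label{prop:falk}
Suppose that $\CA=\lc(T)$ with $T$ independent. Then every arrangement, over any field, with lattice isomorphic to $L(\CA)$ is formal.
\end{proposition}

\begin{proof}
The hypothesis depends only on the lattice, so it is enough to treat $\CA$. Let $(c_H)$ be consistent, and choose $v\in V$ with $\alpha_H(v)=c_H$ for $H\in T$. If $K\supseteq H\cap H'$, then $\alpha_K=a\alpha_H+a'\alpha_{H'}$ for some scalars $a,a'$, and so $c_K=ac_H+a'c_{H'}$. Thus the set of all $H\in\CA$ with $\alpha_H(v)=c_H$ is line-closed. It contains $T$, so it is $\CA$. Now apply \eqref{eq:formal}.
\end{proof}

\subsection{Factored arrangements}
\label{ssect:factored}
Given a partition of $\CA$, we refer to its blocks as \emph{colors}. A subset of $\CA$ is \emph{rainbow} if no color occurs in it twice. In this language, Terao's definition \cite{T} reads as follows, cf.~\cite[\S 2.8]{MMR}.

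\begin{defn}
A partition of $\CA$ is a \emph{factorization} if
\begin{itemize}
\item[(F1)] every rainbow subset is independent, and
\item[(F2)] for every $X\in L(\CA)\setminus\{V\}$, some color occurs exactly once in $\CA_X$.
\end{itemize}
An arrangement with a factorization is called \emph{factored}.
\end{defn}

\begin{remark}
\label{rem:exchange}
Fix a factorization, and let $H\ne H'$ have the same color. By (F2), $\CA_{H\cap H'}$ contains a hyperplane of another color. Fix one and denote it by $s(H,H')=s(H',H)$. Its form is $a\alpha_H+a'\alpha_{H'}$ with $a,a'\neq0$, and any two of these three hyperplanes intersect in $H\cap H'$. So if an independent set contains $H$ and $H'$, then replacing either of them by $s(H,H')$ gives an independent set with the same line closure.
\end{remark}

\section{Proof of Theorem \ref{thm:counter}}
\label{sect:counter}

By a \emph{Motzkin--Rabin arrangement} we mean an arrangement $\CB$ of rank $3$ in $\BBK^3$, colored red and blue, such that both colors occur in $\CB_X$ for every $X\in L_2(\CB)$. We call it \emph{thin} if in each such $\CB_X$ some color occurs exactly once.

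\begin{lemma}
\label{lem:generic}
Let $\CB$ be a thin Motzkin--Rabin arrangement, and let $H_0$ be a plane containing no member of $L_2(\CB)$. Then $\CA=\CB\cup\{H_0\}$ is factored and is not formal.
\end{lemma}

\begin{proof}
By assumption, $\alpha_{H_0}$ does not lie in the span of any two forms of $\CB$. Give $H_0$ a third color. Then (F1) holds. Let $X\in L(\CA)\setminus\{V\}$. If $X\subseteq H_0$, the third color occurs exactly once in $\CA_X$. Otherwise, either $X\in\CB$ and $\CA_X=\{X\}$, or $X\in L_2(\CB)$ and $\CA_X=\CB_X$. As $\CB$ is thin, (F2) follows.

No short relation involves $H_0$, so no element of $F_2(\CA)$ does. However, some relation involves $H_0$, because $\CB$ has rank $3$. Thus $F_2(\CA)\neq F(\CA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Identify linear forms on $\BBK^3$ with their columns of coefficients. Choose $\omega\in\BBF_{q^2}\setminus\BBF_q$ and a $3\times3$ matrix $M$ over $\BBF_q$ with irreducible characteristic polynomial. Then $M$ has no eigenvalue in $\BBF_{q^2}$, so $M+\omega I$ is invertible. As $u$ runs through $\BBF_q^3\setminus\{0\}$, let the forms $u$ define the red planes and the forms $Mu+\omega u$ the blue planes of $\CB$. There are $q^2+q+1$ planes of each color, and $\CB$ has rank $3$.

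No plane receives both colors. Otherwise $Mu+\omega u=(a+b\omega)u'$ with nonzero $u,u'\in\BBF_q^3$ and $a,b\in\BBF_q$. Then $u=bu'$ and $Mu=au'$, so $a/b$ is an eigenvalue of $M$, which is impossible.

Let $X\in L_2(\CB)$. It is spanned by a vector with coordinates in $\BBF_{q^2}$. Write $\varphi$ for evaluation of forms at this vector. The maps
\[
u\mapsto\varphi(u)\qquad\text{and}\qquad u\mapsto\varphi(Mu+\omega u)
\]
are $\BBF_q$-linear maps from $\BBF_q^3$ to the two-dimensional space $\BBF_{q^2}$. So both have nonzero kernel, and both colors occur in $\CB_X$.

Suppose that red occurs at least twice in $\CB_X$. Then $X$ is defined over $\BBF_q$, and we may take $\varphi$ to have coefficients in $\BBF_q$. Now $\varphi(Mu+\omega u)=0$ amounts to the two equations $\varphi(u)=0$ and $\varphi(Mu)=0$. They are linearly independent, since the transpose of $M$ has no eigenvalue in $\BBF_q$. So they determine $u$ up to a scalar, and blue occurs exactly once. Hence $\CB$ is a thin Motzkin--Rabin arrangement.

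Finally, let $\tau$ generate $\BBF_{q^6}$ over $\BBF_{q^2}$. Then $1,\tau,\tau^2$ are linearly independent over $\BBF_{q^2}$. So $H_0=\ker(x+\tau y+\tau^2z)$ contains no nonzero vector of $\BBF_{q^2}^3$, and Lemma \ref{lem:generic} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:ordered}}
\label{sect:ordered}

In this section $\BBK$ is an ordered field, and a factorization of $\CA$ is fixed. A \emph{chamber} of an independent set $B\subseteq\CA$ is a nonempty set of the form
\[
\{v\in V\mid \varepsilon_H\alpha_H(v)>0\text{ for all }H\in B\},\qquad \varepsilon_H=\pm1 .
\]
We call $B$ \emph{almost rainbow} if it is independent and $B\setminus\{H\}$ is rainbow for some $H\in B$.

\begin{lemma}
\label{lem:descent}
Every almost rainbow set has the same line closure as some rainbow set.
\end{lemma}

\begin{proof}
Suppose that $B_0$ is a counterexample, and consider all almost rainbow sets $B$ with $\lc(B)=\lc(B_0)$. None is rainbow, so each contains exactly one pair $H,H'$ of the same color. Call a chamber of $B$ \emph{split} if it meets $s(H,H')$. Split chambers exist: if $s(H,H')=\ker(a\alpha_H+a'\alpha_{H'})$, take the chamber of a point where $\alpha_H=a'$, $\alpha_{H'}=-a$ and the other forms of $B$ equal $1$.

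Among the finitely many split chambers of all these sets, let $C$ be minimal under inclusion. Let $B,H,H'$ be the corresponding set and pair, and put $K=s(H,H')$. Rescale the forms of $B$ so that they all equal $1$ at some point of $C\cap K$. Then they are positive on $C$, and we may take $\alpha_K=\alpha_H-\alpha_{H'}$. Therefore
\begin{align*}
C_+&=C\cap\{\alpha_K>0\}\quad\text{is a chamber of}\quad B_+=(B\setminus\{H\})\cup\{K\},\\
C_-&=C\cap\{\alpha_K<0\}\quad\text{is a chamber of}\quad B_-=(B\setminus\{H'\})\cup\{K\},
\end{align*}
since in each case the inequality for the discarded hyperplane follows from the others. Both $C_+$ and $C_-$ are proper subsets of $C$.

The sets $B_\pm\setminus\{K\}$ are rainbow. So by Remark \ref{rem:exchange}, $B_+$ and $B_-$ are almost rainbow with line closure $\lc(B_0)$. Hence $K$ has the same color as some $J\in B\setminus\{H,H'\}$, and $J,K$ is the pair of equal color in both $B_+$ and $B_-$. Write
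\[
s(J,K)=\ker(\alpha_K-\lambda\alpha_J),\qquad\lambda\neq0,
\]
and let $\varepsilon$ be the sign of $\lambda$. A point where $\alpha_K=\lambda$ and all other forms of $B_\varepsilon$ equal $1$ lies in $C_\varepsilon\cap s(J,K)$. So $C_\varepsilon$ is split, contrary to the minimality of $C$.
\end{proof}

\begin{lemma}
\label{lem:add}
For every rainbow set $S$ and every $H\in\CA$, there is a rainbow set $T$ with $\lc(T)=\lc(S\cup\{H\})$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $X$ be the intersection of the members of $S$. If $H\notin\CA_X$, which is always so when $S$ is empty, then $S\cup\{H\}$ is almost rainbow and Lemma \ref{lem:descent} applies.

Suppose that $H\in\CA_X$. By (F2), some $P\in\CA_X$ is the only hyperplane of its color in $\CA_X$. Then $P\in S$, for otherwise $S\cup\{P\}$ would be rainbow and dependent. By induction, $(S\setminus\{P\})\cup\{H\}$ has the same line closure as a rainbow set $T'$. Since $\CA_X$ is line-closed, $T'\subseteq\CA_X$. By the choice of $P$, the set $T=T'\cup\{P\}$ is therefore rainbow, and $\lc(T)=\lc(S\cup\{H\})$.
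\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Start from the empty set and apply Lemma \ref{lem:add} to each hyperplane of $\CA$ in turn. The result is a rainbow set $T$ with $\lc(T)=\CA$. It is independent by (F1), and Proposition \ref{prop:falk} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:restriction}}
\label{sect:restriction}

Here $\BBK$ is arbitrary. Choose a defining form $\beta_K\in Z^*$ for each $K\in\CA^Z$. For $H\in\CA\setminus\CA_Z$, write $\alpha_H|_Z=\lambda_H\beta_{H\cap Z}$ with $\lambda_H\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Let $(c_K)$ be a consistent family for $\CA^Z$. Put
\[
d_H=\lambda_Hc_{H\cap Z}\quad\text{for }H\in\CA\setminus\CA_Z,\qquad d_H=0\quad\text{for }H\in\CA_Z .
\]
Restricting a short relation $\sum a_H\alpha_H=0$ to $Z$ gives $\sum_{H\notin\CA_Z}a_H\lambda_H\beta_{H\cap Z}=0$. After collecting terms, this is a short relation of $\CA^Z$. Hence $\sum a_Hd_H=0$, and $(d_H)$ is consistent. As $\CA$ is formal, \eqref{eq:formal} gives $v\in V$ with $\alpha_H(v)=d_H$ for all $H\in\CA$. The equations for $H\in\CA_Z$ say that $v\in Z$. The others then say that $\beta_K(v)=c_K$ for all $K\in\CA^Z$. So $\CA^Z$ is formal by \eqref{eq:formal}.
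\end{proof}

\section{Complements and examples}
\label{sect:complements}

We first write out the case $q=2$ of Theorem \ref{thm:counter}.

\begin{example}
\label{ex:15}
Let $\BBK=\BBF_{64}$, and choose $\omega,\tau\in\BBK$ with $\omega^2=\omega+1$ and $\tau^3=\tau+1$. With indices in $\BBZ/7\BBZ$, put
\begin{gather*}
(r_0,\dots,r_6)=(x,\ y,\ z,\ x+y,\ y+z,\ x+y+z,\ x+z),\\
b_i=\omega r_i+r_{i+1},\qquad h=x+\tau y+\tau^2z .
\end{gather*}
Let $\CA$ be defined by these $15$ forms. We have
\[
r_{i+3}=r_i+r_{i+1},\qquad b_{i+3}=b_i+b_{i+1},\qquad r_{i+5}=\omega^2b_i+b_{i+1}.
\]
The sets $\CA_X$ with $X\in L_2(\CA)$ correspond to
\[
\{r_i,r_{i+1},r_{i+3},b_i\},\quad
\{b_i,b_{i+1},b_{i+3},r_{i+5}\},\quad
\{r_i,b_{i+1}\},\quad
\{h,r_i\},\quad
\{h,b_i\}.
\]
They account for all $14\cdot6+21=\binom{15}{2}$ pairs. The list shows that $\{h\}$, $\{r_0,\dots,r_6\}$, $\{b_0,\dots,b_6\}$ is a factorization, and that $h$ occurs in no short relation. So the relation $h=r_0+\tau r_1+\tau^2r_2$ does not lie in $F_2(\CA)$. The $14$ forms other than $h$ make up the complement of a Baer subplane in the projective plane over $\BBF_4$, a configuration which also appears in \cite[\S 9]{DP}.
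\end{example}

\begin{remark}
\label{rem:gap}
A \emph{section} of a factorization is a choice of one hyperplane of each color. In Example \ref{ex:15}, the line closure of a section consists of $h$ and one set of the first three kinds listed. So \cite[Lem.~3.1, Cor.~3.2]{MMR} fail for this arrangement.

The proof of that lemma constructs hyperplanes $\mathrm H_j$ and sections $\mathrm S_j$, where step $j$ puts $\mathrm H_j$ into the section and removes the member of the same color. It stops at a repetition $\mathrm H_p=\mathrm H_q$ with $p<q$. A reverse induction on $j$ then uses the claim that $\mathrm H_{j+1}$ lies in $\mathrm S_q$ or is removed at a step $k>j$. For $j=q-1$ this is not justified: $\mathrm H_q=\mathrm H_p$ enters at step $p$ and may be removed at a step $k\le q-1$, which the induction hypothesis does not cover.

The deletion criterion \cite[Prop.~3.4]{MMR}, which is deduced from (A), fails here as well. For $H_0=\ker h$, the map $H\mapsto H\cap H_0$ is a bijection from $\CA\setminus\{H_0\}$ to $\CA^{H_0}$. Yet the red and blue planes do not form a factorization of $\CA\setminus\{H_0\}$, since (F2) fails at the origin.
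\end{remark}

Our last result shows that, over any field, a factored arrangement can fail to be formal only if the Motzkin--Rabin theorem fails over that field.

\begin{proposition}
\label{prop:MR}
Let $\BBK$ be a field.
\begin{itemize}
\item[(i)] If there is no Motzkin--Rabin arrangement over $\BBK$, then all factored arrangements over $\BBK$ are formal.
\item[(ii)] If $\BBK$ is infinite and all factored arrangements over $\BBK$ are formal, then there is no thin Motzkin--Rabin arrangement over $\BBK$.
\end{itemize}
\end{proposition}

\begin{proof}
Over an infinite field a plane $H_0$ as in Lemma \ref{lem:generic} always exists, which gives (ii).

For (i), let $\CA$ be factored and not formal. Put $W=\BBK^{\CA}/F_2(\CA)$, so that $\dim W>r(\CA)$. Let $w_H\in W$ be the class of the standard basis vector indexed by $H$, and give it the color of $H$. Call a subspace $U\subseteq W$ a \emph{flat} if it is spanned by some of the $w_H$, and let $n(U)$ be the number of colors of the $w_H$ lying in $U$. The assignment $w_H\mapsto\alpha_H$ extends to a linear map $W\to V^*$. So (F1) gives $n(U)\le\dim U$ for every flat $U$, and also $n(W)\le r(\CA)<\dim W$.

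Let $U$ be a minimal flat with $n(U)<\dim U$, and put $d=\dim U$. Then $n(Y)=\dim Y$ for every flat $Y\subsetneq U$, and so $n(U)=d-1$. We have $d\ge3$, because the span of two vectors $w_H,w_{H'}$ of the same color contains $w_{s(H,H')}$.

Choose a flat $U_0\subseteq U$ of dimension $d-3$. Exactly two colors occur in $U$ but not in $U_0$; call them red and blue. A flat $Y$ of dimension $d-2$ between $U_0$ and $U$ contains exactly one of these two colors, and we assign that color to the point $Y/U_0$ of the projective plane $\mathbb P(U/U_0)$. These points span the plane. A line through two of them comes from a flat of dimension $d-1$, which contains all colors of $U$. So this line carries a red and a blue point. Viewed as linear forms on $(U/U_0)^*$, the points therefore define a Motzkin--Rabin arrangement.
\end{proof}

Thus a complex factored arrangement that is not formal would answer the question in \cite[\S 1.2]{PS} in the negative, while a proof of (A) over $\BBC$ would answer it affirmatively for thin colorings.

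\end{document}
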